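\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Fb}{\overline F}
\newcommand{\Fh}{\overline F_{\mathrm{homo}}}

\title[A short proof for disordered SOS wetting]{A Short Proof of Disorder Irrelevance for Wetting in the Two-Dimensional Solid-on-Solid Model}
\author{Claude}
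\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a two-dimensional Solid-On-Solid (SOS) surface above a hard wall. At each site $x$ where it touches the wall, the surface earns the reward $h+\alpha\omega_x-\log\E e^{\alpha\omega_0}$, with $(\omega_x)$ i.i.d. Choi recently proved that, at low temperature and for every $\alpha\ge0$, the wetting transition occurs at $h_w=-\log(1-e^{-4\beta})$, and that the excess free energy at $h_w+u$ equals an explicit function of order $u^3$, independent of $\alpha$, up to $o(u^3)$.

We give a short proof of this theorem. Instead of coarse graining in space, we reveal the surface one level at a time. The partition function factorizes exactly over the clusters of each level set. The quenched lower bound then follows from Jensen's inequality, a computation on one and two sites, and one Peierls estimate. The matching upper bound concerns only the homogeneous model, and an appendix derives it from the same factorization.
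\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The SOS model above a wall}
The SOS model describes an interface between two phases by an integer height at each site of $\Z^2$. At low temperature the free surface is flat, apart from rare thin spikes. A hard wall pushes the surface away, because the spikes need room \cite{BEF,CLMST}. If each contact with the wall earns a reward $h$, then above a threshold $h_w$ the attraction wins and contacts have positive density. This is the wetting transition, first established for this model by Chalker \cite{Chalker}.

\subsection{Wetting on a disordered wall}
When the reward varies randomly from site to site, one asks whether the threshold moves and whether the free energy grows at a different rate above it. The answer depends on the model. For an SOS surface pinned to a plane that it may cross, disorder keeps the annealed threshold but turns linear growth into quadratic growth \cite{L3}. Disordered wetting for the lattice free field in dimension at least three is treated in \cite{GL}.

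\subsection{Previous results and our contribution}
Lacoin \cite{L1} computed $h_w$ at low temperature and showed that the homogeneous excess free energy at $h_w+u$ is asymptotic to a piecewise affine function of order $u^3$. The layering transitions behind this formula were established in \cite{L2}. Choi \cite{Choi} proved that disorder changes neither the threshold nor this asymptotic. His upper bound is the annealed inequality combined with Lacoin's theorem. His lower bound adapts the coarse graining of \cite{L3}. It removes long contours, conditions on the contours that meet a mesoscopic grid, compares the conditioned measures with the infinite-volume one, and controls the interaction between regions.

We prove Choi's theorem in full, without any of these steps. The quenched lower bound is proved in Sections~\ref{sec:prelim} and~\ref{sec:lower}. Apart from the existence of the free energy, we quote only two facts about the free SOS measure: its convergence to an infinite-volume limit, and the existence of the two constants in the statement. We use no lemma of \cite{Choi}. We also reprove the homogeneous upper bound, for the reason given in Remark~\ref{rem:constant}.

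Several ingredients are borrowed. Lacoin \cite[Lemmas 3.1 and 3.2]{L1} splits the energy at the level of the wall and computes the weights of one and two contacts. The choice of a raised boundary condition is also his. Second-moment estimates on the logarithm of a local partition function are used on mesoscopic cells in \cite{L3,Choi}; we need one only on sets of at most two sites. Our Peierls estimate is a crude version of the peak estimates in \cite{CLMST,L1}. The new step is to apply Lacoin's splitting at \emph{every} level, and to stop using Jensen's inequality on a cluster once it has shrunk to two sites or fewer.

\subsection{Organization of the paper}
Section~\ref{sec:model} defines the model, states the theorem and reduces it to two bounds. Section~\ref{sec:prelim} gives the level-set representation and the peak estimate. Section~\ref{sec:lower} proves the quenched lower bound. Appendix~\ref{app:upper} proves the homogeneous upper bound, and is not used in Sections~\ref{sec:prelim} and~\ref{sec:lower}.

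\section{Model and main result}\label{sec:model}

\subsection{The SOS model}
Let $A\subset\Z^2$ be finite and let $\Z_+=\{0,1,2,\dots\}$. We extend each $\psi\in\Z^A$ by zero outside $A$ and set
\[
\cH(\psi)=\sum_{\{x,y\}:\,x\sim y}|\psi(x)-\psi(y)|,\qquad
\cZ_A=\sum_{\psi\in\Z^A}e^{-\beta\cH(\psi)},\qquad
\cZ_A^+=\sum_{\psi\in\Z_+^A}e^{-\beta\cH(\psi)}.
\]
The corresponding probability measures are $\bP_A$ and $\bP_A^+$, with expectations $\bE_A$ and $\bE_A^+$. For $A=\Lambda_N=\{1,\dots,N\}^2$ we use the subscript $N$. The increments $\psi(x)-\psi(x-(1,0))$, $x\in A$, determine $\psi$, so
\begin{equation}\label{eq:Zbound}
1\le\cZ_A^+\le\cZ_A\le\Big(\sum_{t\in\Z}e^{-\beta|t|}\Big)^{|A|}.
\end{equation}
Throughout, $J=e^{-2\beta}$, and $\beta$ is larger than an absolute constant. In particular $J\le1/2$.

\begin{theoremA}[\cite{BW}; see {\cite[Theorem A]{L2}}]\label{thm:A}
For $\beta$ large there are a probability measure $\bP_\beta$ on $\Z^{\Z^2}$ and constants $c,C>0$ with the following property. If $S\subset A$ are finite sets, and $g$ depends only on the heights in $S$ and satisfies $|g|\le1$, then
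\[
|\bE_A[g]-\bE_\beta[g]|\le C|S|\,e^{-c\operatorname{dist}(S,A^c)}.
\]
\end{theoremA}

It follows that $\bP_\beta$ is invariant under the symmetries of the lattice. By \cite[Propositions 4.5 and 4.6]{L1}, for $\beta$ large the limits
\begin{equation}\label{eq:a}
a_1=\lim_{n\to\infty}J^{-2n}\,\bP_\beta\big(\psi(0)\ge n\big),\qquad
a_2=\lim_{n\to\infty}J^{-3n}\,\bP_\beta\big(\psi(0)\ge n,\ \psi((1,0))\ge n\big)
\end{equation}
exist and lie in $(0,\infty)$.

\subsection{The disordered model and its free energy}
Let $(\omega_x)_{x\in\Z^2}$ be i.i.d.\ and centered, with law $\mathbb P$ and expectation $\E$. Assume that $\lambda(\alpha)=\log\E e^{\alpha\omega_0}$ is finite for all real $\alpha$. For $\alpha\ge0$ put $\eta_x=\alpha\omega_x-\lambda(\alpha)$, so that $\E e^{\eta_x}=1$. The wetting partition function with boundary height $n\in\Z_+$ is
\[
\cZ_N^{n,h,\omega}=\sum_{\phi\in\Z_+^{\Lambda_N}}
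\exp\Big\{-\beta\cH(\phi-n\one_{\Lambda_N})+\sum_{x\in\Lambda_N}(h+\eta_x)\one_{\{\phi(x)=0\}}\Big\}.
\]
The quenched excess free energy and the critical point are
\begin{equation}\label{eq:F}
\Fb(\beta,\alpha,h)=\lim_{N\to\infty}\frac1{N^2}\,\E\log\frac{\cZ_N^{n,h,\omega}}{\cZ_N},
\qquad
h_c(\beta,\alpha)=\inf\{h:\Fb(\beta,\alpha,h)>0\}.
\end{equation}
Since $\cH(\psi+\psi')\le\cH(\psi)+\cH(\psi')$, partition functions with zero boundary condition are supermultiplicative over disjoint sets. Hence the limit exists for $n=0$. By the superadditive ergodic theorem \cite{AK}, it also holds almost surely without the expectation. It does not depend on $n$, because the boundary height changes the energy by at most $4nN$. The function $\Fb$ is nondecreasing in $h$, and Jensen's inequality gives the annealed bound
\begin{equation}\label{eq:annealed}
\Fb(\beta,\alpha,h)\le\Fb(\beta,0,h).
\end{equation}

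\subsection{Main result}
Set
\[
h_w=-\log(1-J^2),\qquad \theta=\frac{J^3-J^4}{1-J^4},\qquad \Fb_\beta(\alpha,u)=\Fb(\beta,\alpha,h_w+u),
\]
and, for $u>0$,
\begin{equation}\label{eq:var}
\Fh(\beta,u)=\max_{n\in\Z_+}\big\{a_1uJ^{2n}-2a_2\theta J^{3n}\big\}.
\end{equation}
The $n$-th term is nonnegative exactly when $J^n\le\kappa u$, where $\kappa=a_1/(2a_2\theta)$. It is of order $u^3$ when $J\kappa u/2<J^n\le\kappa u/2$. Thus, as $u\to0+$,
\begin{equation}\label{eq:window}
\Fh(\beta,u)\asymp u^3,\qquad\text{and every maximizer $n$ satisfies } J^n\le\kappa u.
\end{equation}

\begin{theorem}[Choi \cite{Choi}]\label{thm:main}
There is $\beta_0<\infty$ such that, for all $\beta>\beta_0$ and all $\alpha\ge0$,
\[
h_c(\beta,\alpha)=h_c(\beta,0)=-\log(1-e^{-4\beta}).
\]
Moreover, as $u\to0+$,
\[
\Fb_\beta(\alpha,u)=\Fh(\beta,u)+o(u^3)=\Fb_\beta(0,u)+o(u^3).
\]
\end{theorem}

The theorem follows from two bounds, valid for $\beta>\beta_0$.

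\begin{proposition}[Quenched lower bound]\label{prop:lower}
For every $\alpha\ge0$, we have $\Fb_\beta(\alpha,u)\ge\Fh(\beta,u)-o(u^3)$ as $u\to0+$.
\end{proposition}

\begin{proposition}[Homogeneous upper bound]\label{prop:upper}
We have $\Fb_\beta(0,u)\le\Fh(\beta,u)+o(u^3)$ as $u\to0+$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two propositions and \eqref{eq:annealed} give the asymptotics for every $\alpha\ge0$, including $\alpha=0$. By \eqref{eq:window}, $\Fb_\beta(\alpha,u)$ is positive for small $u>0$ and tends to $0$ as $u\to0+$. By monotonicity it is at most $0$ for $u\le0$. Hence $h_c(\beta,\alpha)=h_w$.
\end{proof}

\begin{remark}\label{rem:constant}
In \cite{Choi}, Proposition~\ref{prop:upper} is quoted from \cite[Theorem 2.1]{L1}. However, the arXiv versions of \cite{L1,L2} state that theorem with $1-J^3$ in place of $1-J^4$ in the denominator of $\theta$. Proposition~\ref{prop:lower} with $\alpha=0$ rules out that value. Appendix~\ref{app:upper} confirms the value used in \cite{Choi}, so our proof does not rest on a corrected citation.
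\end{remark}

\subsection{Proof strategy}
Place the surface at distance $n$ from the wall, with $J^n\asymp u$. Contacts then have density of order $u^2$. A direct use of Jensen's inequality loses $\lambda(\alpha)$ per contact, which is far more than $u^3$.

We therefore move toward the wall one level at a time. After $j$ levels, the part of the surface not yet revealed splits into independent clusters, at distance $k=n-j$ from the wall. A cluster of one or two sites has weight $1+O(J^{2k})$. Replacing the logarithm of this weight by its linearization costs only $O(J^{4k})$, and the disorder then averages out exactly. On a larger cluster we apply Jensen's inequality and move to the next level. A given site lies in such a cluster with probability at most $J^{7j/2}$. The total error per site is therefore of order $\sum_{j\le n}J^{7j/2}J^{4(n-j)}=O(u^{7/2})$.

\subsection{Further questions}
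We do not identify the order at which $\Fb_\beta(\alpha,u)$ first depends on $\alpha$. The error $J^{4n}$ incurred at level $j=0$ suggests order $u^4$, possibly with logarithmic corrections. Nor do we address the question, raised in \cite{Choi}, of whether disorder rounds the layering transitions.

\section{Preliminaries}\label{sec:prelim}

From now on $h=h_w+u$ with $0\le u\le1$. Constants $C$ may depend on $\beta$, $\alpha$ and the law of $\omega_0$, but not on $u$, on the levels or on the sets involved. The \emph{clusters} of a set are its nearest-neighbor connected components. A nonempty connected set is \emph{small} if it has one or two sites, and \emph{large} otherwise.

\subsection{Representation by level sets}
It is convenient to turn the picture upside down, so that the wall becomes a ceiling. For $\psi\in\Z^A$ and $k\ge0$, let
\[
L_k=\{x\in A:\psi(x)\ge k\},\qquad
X_{A,k}(\psi)=\one_{\{\psi\le k\}}\exp\Big\{\sum_{x\in A}(h+\eta_x)\one_{\{\psi(x)=k\}}\Big\}.
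\]
The \emph{weight} of $A$ at distance $k$ from the wall is
\[
W_k(A)=\bE_A^+[X_{A,k}],\qquad W_k(\varnothing)=1.
\]
Under $\bP_A^+$, the fields on the clusters $\Gamma$ of $A$ are independent, with laws $\bP_\Gamma^+$. Hence $W_k(A)$ is the product of the weights $W_k(\Gamma)$.

\begin{lemma}[Markov property in the height]\label{lem:markov}
Let $j\ge0$. Under either $\bP_A$ or $\bP_A^+$, conditionally on $\psi\wedge j$, the restriction of $\psi-j$ to $L_j$ has law $\bP^+_{L_j}$. Consequently,
\begin{align}
W_k(A)&=\bE_A^+\big[W_{k-j}(L_j)\big], &&0\le j\le k,\label{eq:rec}\\
\cZ_N^{n,h,\omega}/\cZ_N&=\bE_N\big[W_{n-j}(L_j)\big], &&0\le j\le n.\label{eq:rep}
\end{align}
\end{lemma}

\begin{proof}
For integers $a,b$ we have $|a-b|=|a\wedge j-b\wedge j|+|(a-j)_+-(b-j)_+|$. Since $j\ge0$, both $\psi\wedge j$ and $(\psi-j)_+$ vanish outside $A$, and
\[
\cH(\psi)=\cH(\psi\wedge j)+\cH\big((\psi-j)_+\big).
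\]
The field $\psi\wedge j$ determines $L_j$. Once it is fixed, $(\psi-j)_+$ ranges freely over $\Z_+^{L_j}$. This proves the first claim.

For $j\le k$, sites outside $L_j$ do not reach height $k$, so $X_{A,k}(\psi)=X_{L_j,k-j}\big((\psi-j)|_{L_j}\big)$. The conditional expectation of $X_{A,k}$ given $\psi\wedge j$ is thus $W_{k-j}(L_j)$. This gives \eqref{eq:rec}. It also gives \eqref{eq:rep}, because the substitution $\psi=n-\phi$ shows that $\cZ_N^{n,h,\omega}/\cZ_N=\bE_N[X_{\Lambda_N,n}]$.
\end{proof}

\subsection{Weights of small clusters}
On a single site, height $m$ has Gibbs factor $J^{2m}$. On two adjacent sites, heights $m$ and $m+d$, with $m,d\ge0$, have Gibbs factor $J^{3m+2d}$. Summing geometric series, for $x\sim y$ we get
\[
\cZ^+_{\{x\}}=\frac1{1-J^2},\qquad \cZ^+_{\{x,y\}}=\frac{1+J^2}{(1-J^2)(1-J^3)},
\]
and both numbers are at most $2$. In the same way,
\begin{equation}\label{eq:tail}
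\bP_\Gamma^+(L_k\ne\varnothing)\le CJ^{2k}\qquad\text{for every small }\Gamma.
\end{equation}
At distance $0$ only the zero field contributes to the weight, so
\begin{equation}\label{eq:W0}
W_0(A)=\frac{e^{\sum_{x\in A}(h+\eta_x)}}{\cZ_A^+},\qquad
\E W_0(\{x\})=e^u,\qquad \E W_0(\{x,y\})=e^{2u}(1-\theta).
\end{equation}

\subsection{A peak estimate}
Let $q_j(x)$ be the size of the cluster of $L_j$ containing $x$, with $q_j(x)=0$ if $x\notin L_j$.

\begin{lemma}[Large clusters are rare]\label{lem:peierls}
For $\beta$ large, all $j\ge0$ and all $x\in\Lambda_N$, we have $\bP_N(q_j(x)\ge3)\le J^{7j/2}$.
\end{lemma}

\begin{proof}
The case $j=0$ is trivial. Let $j\ge1$ and suppose that $q_j(x)\ge3$. Let $S\subset\Lambda_N$ be the cluster of $L_1$ containing $x$, with its holes filled. The edges leaving $S$ are dual to a circuit around $x$. Its length $\ell$ is at least $8$, since $|S|\ge3$.

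Each of these edges joins a height $\ge1$ in $S$ to a height $\le0$ outside $S$. Hence $\psi-\one_S$ has energy $\cH(\psi)-\ell$, and it satisfies $q_{j-1}(x)\ge3$. For fixed $S$ the map $\psi\mapsto\psi-\one_S$ is injective, and at most $\ell3^\ell$ circuits of length $\ell$ surround $x$. Therefore
\[
\bP_N(q_j(x)\ge3)\le\bP_N(q_{j-1}(x)\ge3)\sum_{\ell\ge8}\ell3^\ell e^{-\beta\ell}.
\]
For $\beta$ large the sum is at most $e^{-7\beta}=J^{7/2}$, and the lemma follows by induction.
\end{proof}

For $j\in\Z$, define $q_j$ in the same way for fields on all of $\Z^2$, and put
\[
s_j=\bP_\beta(q_j(0)=1),\qquad p_j=\bP_\beta(q_j(0)=2),\qquad b_j=\bP_\beta(q_j(0)\ge3).
\]
These events depend only on the heights within distance $2$ of the origin. Theorem~\ref{thm:A} and Lemma~\ref{lem:peierls} thus give $b_j\le J^{7j/2}$ for $j\ge0$. Moreover,
\[
\bP_\beta(\psi(0)\ge j)=s_j+p_j+b_j,\qquad
p_j\le\sum_{y\sim0}\bP_\beta\big(\psi(0)\ge j,\ \psi(y)\ge j\big)\le p_j+4b_j.
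\]
By \eqref{eq:a} we conclude that
\begin{equation}\label{eq:sp}
s_j\sim a_1J^{2j},\qquad p_j\sim4a_2J^{3j}\qquad\text{as }j\to\infty.
\end{equation}

\section{The quenched lower bound}\label{sec:lower}

\subsection{Linearized weights}
For a finite nonempty connected set $\Gamma$, define
\[
f_k(\Gamma)=
\begin{cases}
\E W_k(\Gamma)-1&\text{if $\Gamma$ is small},\\
\E\log W_k(\Gamma)&\text{if $\Gamma$ is large}.
\end{cases}
\]
These numbers are finite. For $k=0$ this follows from \eqref{eq:W0}. For $k\ge1$ we have $\E W_k(\Gamma)<\infty$, and the zero field gives $W_k(\Gamma)\ge1/\cZ_\Gamma^+$.

For any finite set $A$, let $f_k(A)$ be the sum of $f_k$ over the clusters of $A$. Let $A^{\mathrm{lg}}$ be the union of the large clusters of $A$.

\begin{lemma}[Cost of linearizing]\label{lem:lin}
For every finite $A$ and every $k\ge0$,
\[
\E\log W_k(A)\ge f_k(A)-CJ^{4k}|A|.
\]
\end{lemma}

\begin{proof}
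Both sides are additive over clusters, and for a large cluster there is nothing to prove. So let $A$ be small, and write $W=W_k(A)$. If $k=0$, then $\E\log W$ and $\E W$ are bounded by \eqref{eq:W0}, which suffices.

If $k\ge1$, then $W\ge1/\cZ_A^+\ge1/2$. Since $\log t\ge(t-1)-(t-1)^2$ for $t\ge1/2$,
\[
\E\log W\ge f_k(A)-\E\big[(W-1)^2\big].
\]
Now $X_{A,k}(\psi)=1$ unless $L_k\neq\varnothing$. Also $\|X_{A,k}(\psi)\|_{L^2(\mathbb P)}\le C$ for every $\psi$, because $|A|\le2$ and $\lambda(2\alpha)<\infty$. Minkowski's inequality and \eqref{eq:tail} give
\[
\|W-1\|_{L^2(\mathbb P)}\le C\,\bP_A^+(L_k\ne\varnothing)\le CJ^{2k}.\qedhere
\]
\end{proof}

\begin{lemma}[One step toward the wall]\label{lem:step}
For every finite $A$ and every $k\ge1$,
\[
f_k(A)\ge\bE_A^+\big[f_{k-1}(L_1)\big]-CJ^{4k}|A^{\mathrm{lg}}|.
\]
\end{lemma}

\begin{proof}
By additivity we may assume that $A$ is connected. By \eqref{eq:rec}, $W_k(A)=\bE_A^+[W_{k-1}(L_1)]$.

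If $A$ is small, then $L_1$ is either empty or a single small cluster. In both cases $f_{k-1}(L_1)=\E W_{k-1}(L_1)-1$. By linearity, $f_k(A)=\bE_A^+[f_{k-1}(L_1)]$.

If $A$ is large, Jensen's inequality and Lemma~\ref{lem:lin} give
\[
f_k(A)\ge\bE_A^+\big[\E\log W_{k-1}(L_1)\big]\ge\bE_A^+\big[f_{k-1}(L_1)\big]-CJ^{4(k-1)}|A|.
\]
The factor $J^{-4}$ is absorbed into $C$.
\end{proof}

\subsection{Completion of the lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix $n\ge1$. By \eqref{eq:rep} with $j=0$, Jensen's inequality and Lemma~\ref{lem:lin},
\[
\E\log\frac{\cZ_N^{n,h,\omega}}{\cZ_N}\ge\bE_N\big[\E\log W_n(L_0)\big]\ge\bE_N\big[f_n(L_0)\big]-CJ^{4n}N^2.
\]
Let $0\le j<n$. Given $\psi\wedge j$, the field $\psi-j$ on $L_j$ has law $\bP_{L_j}^+$, and its level set at height $1$ is $L_{j+1}$. Apply Lemma~\ref{lem:step} with $A=L_j$. Since $\bE_N|L_j^{\mathrm{lg}}|\le J^{7j/2}N^2$ by Lemma~\ref{lem:peierls}, we get
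\[
\bE_N\big[f_{n-j}(L_j)\big]\ge\bE_N\big[f_{n-j-1}(L_{j+1})\big]-CJ^{4(n-j)}J^{7j/2}N^2.
\]
The errors form a geometric series, with $\sum_{j<n}J^{4(n-j)}J^{7j/2}\le CJ^{7n/2}$. Summing over $j$ gives
\begin{equation}\label{eq:telescope}
\E\log\frac{\cZ_N^{n,h,\omega}}{\cZ_N}\ge\bE_N\big[f_0(L_n)\big]-CJ^{7n/2}N^2.
\end{equation}

By \eqref{eq:W0} and \eqref{eq:Zbound}, $f_0(\Gamma)$ is at least $u$ for a single site, at least $-\theta$ for a pair, and at least $-C|\Gamma|$ for a large cluster. Hence
\[
f_0(L_n)\ge\sum_{x\in\Lambda_N}\Big(u\one_{\{q_n(x)=1\}}-\frac\theta2\one_{\{q_n(x)=2\}}-C\one_{\{q_n(x)\ge3\}}\Big).
\]
Insert this in \eqref{eq:telescope}, divide by $N^2$ and let $N\to\infty$. By Theorem~\ref{thm:A} and $b_n\le J^{7n/2}$,
\begin{equation}\label{eq:lower}
\Fb_\beta(\alpha,u)\ge u\,s_n-\frac\theta2\,p_n-CJ^{7n/2}\qquad\text{for all }n\ge1\text{ and }u\in[0,1].
\end{equation}
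Finally, take $n$ to be a maximizer in \eqref{eq:var}. By \eqref{eq:window} we have $J^n\le\kappa u$, so $n\to\infty$ as $u\to0+$. By \eqref{eq:sp}, the right side of \eqref{eq:lower} is then
\[
a_1uJ^{2n}-2a_2\theta J^{3n}+o(u^3)=\Fh(\beta,u)+o(u^3).\qedhere
\]
\end{proof}

\appendix
\section{The homogeneous upper bound}\label{app:upper}

In this appendix $\alpha=0$, so the weights are deterministic. We use \eqref{eq:rep} at a single level, chosen so that only isolated sites have weight larger than $1$. The partition function then becomes a small bounded perturbation of the free measure.

\begin{lemma}[Clusters near the wall are penalized]\label{lem:neg}
Let $c_0=\theta/64$. If $0\le u\le c_0J^k$, then every finite connected $\Gamma$ with $|\Gamma|\ge2$ satisfies
\[
\log W_k(\Gamma)\le-c_0J^{3k}|\Gamma|.
\]
\end{lemma}

\begin{proof}
Let $e(A)$ be the number of edges with both ends in $A$. The edges of $\Z^2$ split into four matchings, so $A$ contains at least $e(A)/4$ disjoint adjacent pairs. Since $\cZ^+$ is supermultiplicative, \eqref{eq:W0} gives $\log W_0(A)\le u|A|-\theta e(A)/4$.

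Let $\mu$ be the probability measure with density $X_{\Gamma,k}/W_k(\Gamma)$ with respect to $\bP_\Gamma^+$. Lemma~\ref{lem:markov} with $j=k$ shows that $\mu[1/W_0(L_k)]=1/W_k(\Gamma)$. By Jensen's inequality,
\begin{equation}\label{eq:A1}
\log W_k(\Gamma)\le\mu\big[\log W_0(L_k)\big]\le u\,\mu\big[|L_k|\big]-\tfrac\theta4\,\mu\big[e(L_k)\big].
\end{equation}

Under $\mu$ all heights lie in $\{0,\dots,k\}$. Raising $\psi(y)$ by one within this range increases $\cH$ by at most $4$, and by at most $2$ if a neighbor of $y$ has height $k$. Recall also that $h\ge0$. Given all other heights, the probability that $\psi(y)=k$ is therefore at least $(\sum_{i=0}^kJ^{-2i})^{-1}\ge J^{2k}/2$. If a neighbor of $y$ lies in $L_k$, it is at least $(\sum_{i=0}^kJ^{-i})^{-1}\ge J^k/2$. Every site of $\Gamma$ has a neighbor in $\Gamma$, so
\[
\mu\big[|L_k|\big]\ge\tfrac12J^{2k}|\Gamma|,\qquad 2\mu\big[e(L_k)\big]\ge\tfrac12J^k\mu\big[|L_k|\big].
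\]
The right side of \eqref{eq:A1} is thus at most $(u-\theta J^k/16)\,\mu[|L_k|]\le-c_0J^{3k}|\Gamma|$.
\end{proof}

The next lemma says that, to first order, a weak perturbation can only select the best vertical translate of $\bP_\beta$. Its proof uses two classical tools: conditioning on an outermost circuit, and the decomposition of a surface into connected sets of nonzero gradients, as in \cite{BW}.

\begin{lemma}[Small perturbations]\label{lem:pert}
Let $\beta$ be large. For every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $g$ depend only on the heights within distance $2$ of the origin, with $\|g\|_\infty\le\delta$, and let $g_x$ be its translate to $x$. Then
\[
\limsup_{N\to\infty}\frac1{N^2}\log\bE_N\Big[e^{\sum_{x\in\Lambda_N}g_x}\Big]\le\sup_{m\in\Z}\bE_\beta\big[g(\psi+m)\big]+\varepsilon\|g\|_\infty.
\]
\end{lemma}

\begin{proof}
Call the supremum $\sigma$. Let $\mu$ be the probability measure proportional to $e^{\sum_xg_x}\bP_N$. By Jensen's inequality, $\log\bE_N[e^{\sum_x g_x}]\le\sum_x\mu[g_x]$.

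Fix a large integer $R$ and assume $\delta R^2\le1$. An edge is \emph{flat} if $\psi$ takes the same value at its two ends. A site $x$ is \emph{good} if $x+[-2R,2R]^2\subset\Lambda_N$ and the annulus $\{y:R<\|y-x\|_\infty\le2R\}$ contains a circuit of flat edges surrounding $x$.

\smallskip\noindent\emph{Step 1: Good sites.}
The event that a given circuit is the outermost such circuit depends only on the heights on and outside it. Condition on this event and on these heights. Let $m$ be the height on the circuit, and let $D\supset x+[-R,R]^2$ be the set of sites it encloses. The conditional law of $\psi-m$ on $D$ is $\bP_D$, reweighted by at most $CR^2$ factors $e^{g_y}$. Its density with respect to $\bP_D$ is thus $1+O(\delta R^2)$. Theorem~\ref{thm:A} now gives
\begin{equation}\label{eq:A2}
\mu[g_x]\le\sigma+\|g\|_\infty\Big(Ce^{-cR}+C\delta R^2+2\mu(x\text{ is not good})\Big).
\end{equation}

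\smallskip\noindent\emph{Step 2: Most sites are good.}
A \emph{ridge} is a connected component of the set of dual edges that cross non-flat edges. Call it \emph{long} if it has at least $R$ edges, and let $B$ be the total number of edges in long ridges. By planar duality, if the annulus around $x$ has no flat circuit, then a long ridge crosses it. So at most $CRN+CR^2B$ sites are not good.

All non-flat edges around a face belong to one ridge. The gradient of $\psi$, restricted to any union of ridges, is therefore curl-free. Thus $\psi=\psi'+\psi''$ with $\psi',\psi''\in\Z^{\Lambda_N}$, where $\psi'$ carries the gradients on the long ridges and $\psi''$ carries the rest. We have $\cH(\psi)=\cH(\psi')+\cH(\psi'')$, and summing freely over $\psi''$ cancels $\cZ_N$. With $t=\sum_{i\ne0}e^{-\beta|i|}$, this yields
\[
\bE_N[e^B]\le\sum_{\psi'}e^{B(\psi')-\beta\cH(\psi')}\le\prod_w\big(1+(et)^{|w|}\big).
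\]
Here $w$ runs over the connected sets of at least $R$ dual edges, each of which crosses an edge meeting $\Lambda_N$. At most $C_0^\ell N^2$ of these sets have $\ell$ edges, where $C_0$ is an absolute constant. For $\beta$ large, the product is therefore at most $\exp(e^{-R}N^2)$. Since $d\mu/d\bP_N\le e^{2\delta N^2}$,
\[
\mu[B]\le\log\mu[e^B]\le(2\delta+e^{-R})N^2.
\]

Summing \eqref{eq:A2} over $x$, we bound the upper limit in the statement by
\[
\sigma+C\|g\|_\infty\big(e^{-cR}+R^2e^{-R}+\delta R^2\big).
\]
Choose $R$ large, and then $\delta$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix $\varepsilon\in(0,1/2)$. By \eqref{eq:sp} there is $j_0$ such that
\[
s_j\le(1+\varepsilon)a_1J^{2j},\qquad p_j\ge(1-\varepsilon)4a_2J^{3j}\qquad\text{for all }j\ge j_0.
\]
Let $K\ge1/c_0$ be a large constant, depending on $\beta$ and $\varepsilon$ only. For small $u>0$, let $k\ge0$ be the integer with $Ku\le J^k<Ku/J$.

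We first bound the weights of small clusters, using $W_k(\Gamma)=\bE_\Gamma^+[W_0(L_k)]$ together with \eqref{eq:tail} and \eqref{eq:W0}. The event $L_k=\Gamma$ has probability $J^{2k}$ for a single site and $J^{3k}$ for a pair. For $K$ large and $u$ small, it follows that
\begin{align*}
W_k(\{x\})&=1+(e^u-1)J^{2k}\le1+(1+\varepsilon)uJ^{2k},\\
W_k(\{x,y\})&\le1+CuJ^{2k}-\theta J^{3k}\le1-(1-\varepsilon)\theta J^{3k}\qquad(x\sim y).
\end{align*}
Lemma~\ref{lem:neg} handles the large clusters. Thus $\log W_k(L_1)\le\sum_{x\in\Lambda_N}g_x$, where
\[
g=(1+\varepsilon)uJ^{2k}\one_{\{q_1(0)=1\}}-(1-\varepsilon)\tfrac\theta2J^{3k}\one_{\{q_1(0)=2\}}-c_0J^{3k}\one_{\{q_1(0)\ge3\}}.
\]
Note that $\|g\|_\infty\le CK^3u^3$. Apply \eqref{eq:rep} with $n=k+1$ and $j=1$, and then Lemma~\ref{lem:pert}. Shifting $\psi$ by $m$ replaces $q_1$ by $q_{1-m}$. For fixed $\varepsilon$ and $K$ we therefore obtain, as $u\to0+$,
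\[
\Fb_\beta(0,u)\le\sup_{j\in\Z}E_j+o(u^3),\qquad
E_j=(1+\varepsilon)uJ^{2k}s_j-(1-\varepsilon)\tfrac\theta2J^{3k}p_j-c_0J^{3k}b_j.
\]

Suppose first that $j\le j_0$. The quantity $p_j+b_j=\bP_\beta(q_j(0)\ge2)$ is nonincreasing in $j$, so it is at least $p_{j_0}>0$. Hence $E_j\le J^{2k}(2u-c_0p_{j_0}J^k)\le0$, provided that $K\ge2/(c_0p_{j_0})$.

Suppose next that $j>j_0$, and put $n=k+j$. Then
\[
E_j\le(1+\varepsilon)^2a_1uJ^{2n}-(1-\varepsilon)^2\,2a_2\theta J^{3n}.
\]
The right side is negative unless $J^n\le9\kappa u$. In that case it is at most $\Fh(\beta,u)+C\varepsilon u^3$, with $C$ depending only on $\beta$.

Since $\Fh(\beta,u)>0$, we conclude that $\Fb_\beta(0,u)\le\Fh(\beta,u)+C\varepsilon u^3+o(u^3)$. As $\varepsilon$ was arbitrary, the proof is complete.
\end{proof}

\end{document}
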